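\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\clip}[1]{\left[#1\right]_0^1}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Cov}{Cov}

\title{Multidimensional Contests with Many Battles:\\
Attainable Outcomes and Optimal Prize Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Two players with unequal costs compete in $n$ simultaneous Tullock battles for a prize divided according to victories. We characterize what prize rules can achieve, allowing mixed equilibria. Under any rule, each player's expenditure, viewed as a function of the log cost ratio, integrates to at most one and has a $1$-Lipschitz logarithm. For discriminatory power $r\le1$, every such function is approached as $n$ grows. If the cost ratio is $c$, $r<1+c^{-r}$, and $nr^2$ is large, a piecewise linear rule is exactly optimal among identity-independent rules. Each player spends $c/(4c-2)$ of the prize, and no neutral contest that depends only on relative efforts does better. Identity-dependent rules attain $1/2$, so neutrality costs the fraction $(c-1)/(2c-1)$ of total effort. We also solve the design problem of an organizer who does not know $c$.
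\end{abstract}

\section{Introduction}

A sponsor who tests two prototypes on a list of benchmarks must decide how benchmarks won are converted into money. Each firm chooses how much to invest in every benchmark, each comparison is noisy, and one firm is usually more efficient than the other. Which conversion draws out the most effort? How much does the sponsor give up by treating the firms alike?

\citet{FKL} answer these questions for $n$ Tullock battles whose discriminatory power $r$ is at most $1/\lceil n/2\rceil$, or at most $1/n$ if the rule may favor a named player. There, every rule has a unique pure equilibrium, and first-order conditions determine effort. They leave design outside this region open. The region is restrictive: for fixed $r$ it excludes all large $n$, and within it neither player spends more than $1/\sqrt n$ of the prize (Proposition~\ref{prop:scope}). Outside it, equilibria may be mixed and are seldom known in closed form. For $r>1$, players may also spread effort unevenly.

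We avoid computing these equilibria. Instead we ask how the outcome of a fixed rule can vary with the cost ratio $c$. Let $E(a)$ be each player's expected expenditure when $a=\ln c$. We show that
\[
\int_{-\infty}^{\infty}E(a)\,da\le1
\qquad\text{and}\qquad
E(a')\le e^{|a'-a|}E(a)\quad\text{for all }a,a'.
\]
Identity independence adds that $E$ is even. These restrictions hold for every rule, every $n$, and every $r$, including all-pay battles. For $r\le1$ they are the only restrictions that survive as $n$ grows (Theorem~\ref{thm:char}). An organizer thus has one unit of dissipation to distribute over log cost ratios, and a limit on how tightly she can concentrate it.

Our main design result solves her problem exactly at finite $n$. Suppose that $r<1+c^{-r}$ and $nr^2$ is large. An optimal identity-independent rule has two steep ramps, placed at the two players' expected scores and joined by a flatter segment. Its equilibrium is unique and pure, and each player spends $c/(4c-2)$ of the prize (Theorem~\ref{thm:NI}). The rule is optimal among all neutral contests that depend only on relative efforts, and it strictly outperforms the all-pay auction whenever costs differ. With identity dependence, one ramp dissipates the whole prize (Theorem~\ref{thm:ID}). The proportional cost of neutrality is therefore $(c-1)/(2c-1)$. The condition on $r$ includes all $r\le1$. Apart from its boundary, it is the entire range in which a nonconstant neutral rule can have a pure equilibrium.

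The characterization also covers an organizer who is uncertain about the asymmetry. With a single-peaked belief, suitably weighted, she should design as if she knew one particular cost ratio. We give a necessary and sufficient condition for the all-pay auction to be optimal, and the best worst-case guarantee in closed form (Theorem~\ref{thm:prior}).

Two cases remain open. We do not find the optimum for intermediate values of $nr^2$. For $r\ge1+c^{-r}$ we solve the identity-dependent problem as $n\to\infty$, but determine the identity-independent optimum only within a factor of $3/4$.

\medskip
\noindent\textbf{Related literature.}
The model is that of \citet{FKL}, who build on \citet{KP}. The closest equilibrium analysis is \citet{KL}. For identity-independent rules and $r\le1$, they prove existence, equal expenditures, and uniqueness of outcomes at a fixed cost ratio. They also use an imitation deviation and a tangent-line test for pure equilibrium, and we borrow both ideas. Our characterization compares equilibria across cost ratios, and our design results optimize over all rules. With all-pay battles, explicit equilibria are available only in special cases \citep{SR}; our bounds do not require them.

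A second strand designs a single battle. \citet{Nti04} and \citet{Wang} choose the success function or its precision for asymmetric players. \citet{MY} study pure equilibria of ratio-form contests, and \citet{AD} identify contests that reproduce all-pay outcomes. \citet{FKLS} and \citet{Ewerhart} show the advantage of an optimally biased all-pay auction, whose revenue is our identity-dependent benchmark. Closest to our neutral problem is \citet{Thomas}, who optimizes over anonymous contests that must award the prize. His optima, a capped all-pay auction and a difference-form contest, depend on effort levels. Counting Tullock victories reveals only relative efforts, which leads to a different optimum.

\section{Model}

Risk-neutral players $A$ and $B$ simultaneously choose effort vectors $x,y\in\R_+^n$. Their costs are $c_A|x|$ and $c_B|y|$, where $|x|=\sum_jx_j$ and $c_A,c_B>0$. Write $c=c_B/c_A$ and $a=\ln c$. Player $B$ wins battle $j$ with probability $y_j^r/(x_j^r+y_j^r)$, or $1/2$ if both efforts are zero. We allow $r\in(0,\infty]$. When $r=\infty$, the higher effort wins and ties are broken evenly. Given efforts, battles are independent.

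\paragraph{Prize allocation rules.}
A rule gives player $i$ the share $v^i(k)\in[0,1]$ of a unit prize for $k$ victories. Each $v^i$ is nondecreasing, and $v^A(k)+v^B(n-k)=1$. The rule is \textbf{identity-independent} if $v^A=v^B$. Unrestricted rules are called \textbf{identity-dependent}.

\paragraph{Payoffs.}
Let $F(x,y)$ be $B$'s expected prize. Payoffs are $1-F(x,y)-c_A|x|$ and $F(x,y)-c_B|y|$. An equilibrium is a Nash equilibrium in mixed strategies, which we denote by independent random vectors $(X,Y)$. In an $\varepsilon$-equilibrium, no deviation gains more than $\varepsilon$. A player's \textbf{expenditure} is his expected cost. The organizer maximizes $\mathbf{TE}=\Ex|X|+\Ex|Y|$.

\paragraph{Scale-free contests.}
Our upper bounds apply to a larger class of games with the same payoff form.

\begin{definition}
A \textbf{scale-free contest} is a Borel function $F:\R_+^n\times\R_+^n\to[0,1]$ with $F(\tau x,\tau y)=F(x,y)$ for all $\tau>0$. It is \textbf{neutral} if $F(x,y)+F(y,x)=1$.
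\end{definition}

Every rule defines a scale-free contest, which is neutral if the rule is identity-independent. The class also contains rules that depend on which battles are won, battles of different precision, and every ratio-form success function.

\section{Attainable outcomes}

\subsection{Comparing equilibria across cost ratios}

We begin with two standard facts. Part (ii) is the averaging argument of \citet{KP} and \citet{FKL}. Appendix~\ref{app:basic} proves both. An effort vector is \emph{uniform} if its components are equal.

\begin{lemma}[Existence and uniform effort]\label{lem:basic}
(i) For every $n$, $r$, rule, and pair of costs, an equilibrium exists. The same holds if both players are restricted to uniform vectors.

(ii) If $r\le1$ and the opponent's effort is uniform, replacing a vector by the uniform vector with the same total weakly raises a player's payoff.
\end{lemma}

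In a scale-free contest, scaling up one player's effort has the same effect on the prize as scaling down the other's. This lets us compare equilibria under different costs.

\begin{lemma}[Comparison]\label{lem:compare}
Fix a scale-free contest.

(i) In any equilibrium, the two players have the same expenditure.

(ii) Take an equilibrium at cost ratio $c$ with expenditure $E$ and expected prize $q$ for $B$. Take an $\varepsilon$-equilibrium at cost ratio $c'$ in which both expenditures equal $E'$ and $B$'s expected prize is $q'$. Then
\begin{equation}\label{eq:compare}
E+E'-2\sqrt{EE'c/c'}-\varepsilon\ \le\ q-q'\ \le\ 2\sqrt{EE'c'/c}-E-E'+\varepsilon .
\end{equation}
In particular, if $c=c'$, then $(\sqrt E-\sqrt{E'})^2\le\varepsilon$ and $|q-q'|\le\varepsilon$.
\end{lemma}

We now prove Lemma~\ref{lem:compare}. Equilibrium expenditures $E_A,E_B$ are finite, since zero effort gives a nonnegative payoff. Put $f(\tau)=\Ex F(X,\tau Y)=\Ex F(X/\tau,Y)$. The deviations $X/\tau$ and $\tau Y$ are unprofitable, so
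\[
(1-1/\tau)E_A\le f(\tau)-f(1)\le(\tau-1)E_B .
\]
Letting $\tau\to1$ from each side gives $E_A=E_B$.

For (ii), mark the second profile and its costs with primes. Player $B$ can play $\tau Y'$ against $X$, and player $A$ can play $X/\tau$ against $Y'$. Hence
\begin{align*}
q-E&\ge\Ex F(X,\tau Y')-\tau(c_B/c_B')E',\\
1-q'-E'+\varepsilon&\ge1-\Ex F(X/\tau,Y')-\tau^{-1}(c_A'/c_A)E .
\end{align*}
The two expectations are equal. Adding and optimizing over $\tau$ gives the left inequality in \eqref{eq:compare}. The deviations $\tau X'$ against $Y$ and $Y/\tau$ against $X'$ give the right one in the same way. This completes the proof.

\subsection{Characterization}

By Lemma~\ref{lem:compare}, all equilibria at log cost ratio $a$ share one expected prize $q(a)$ for $B$ and one expenditure $E(a)$. Total effort is
\begin{equation}\label{eq:TE}
\mathbf{TE}=(c_A^{-1}+c_B^{-1})E(a).
\end{equation}
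We call the pair of functions $(q,E)$, or simply $E$, the contest's \textbf{profile}.

\begin{definition}
A profile is \textbf{admissible} if $q:\R\to[0,1]$ is continuously differentiable, $E=-q'\ge0$, and
\begin{equation}\label{eq:lip}
E(a')\le e^{|a'-a|}E(a)\qquad\text{for all }a,a'\in\R .
\end{equation}
It is \textbf{symmetric} if $q(a)+q(-a)=1$.
\end{definition}

An admissible profile has $\int_\R E\le1$. A symmetric one has $E$ even and $\int_0^\infty E\le1/2$. Conversely, any $E\ge0$ on $[0,\infty)$ that satisfies \eqref{eq:lip} and $\int_0^\infty E\le1/2$ extends to a symmetric admissible profile.

\begin{theorem}[Attainable outcomes]\label{thm:char}
(i) If a scale-free contest has an equilibrium at every cost ratio, its profile is admissible. If the contest is neutral, the profile is symmetric. This applies to every prize rule, for all $n$ and all $r\in(0,\infty]$.

(ii) Let $r\le1$ and let $(q,E)$ be admissible. The rules
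\[
v_n^B(k)=q\!\left(\frac1r\ln\frac{n-k}{k}\right),\qquad k=0,\ldots,n,
\]
with limits taken at $k=0$ and $k=n$, have profiles that converge to $(q,E)$ uniformly on $\R$. These rules are identity-independent if the profile is symmetric.
\end{theorem}

The identity $E=-q'$ says that players spend heavily exactly where the prize share responds strongly to costs. Since that share can fall by at most one in total, strong incentives at one cost ratio come at the expense of others.

We now prove Theorem~\ref{thm:char}. For (i), put $d=a'-a$, $E=E(a)$, and $E'=E(a')$. With $\varepsilon=0$, the outer terms of \eqref{eq:compare} give
\[
E+E'\le2\sqrt{EE'}\cosh(d/2).
\]
If one of $E,E'$ is zero, so is the other. Otherwise this reads $\cosh(\frac12\ln(E'/E))\le\cosh(d/2)$, which is \eqref{eq:lip}. It follows that $(\sqrt E-\sqrt{E'})^2=O(d^2)$ as $d\to0$. Both bounds in \eqref{eq:compare} then equal $Ed+O(d^2)$, so $q'(a)=-E(a)$, and $E$ is continuous. In a neutral contest, exchanging the players maps equilibria at $a$ to equilibria at $-a$, which gives symmetry.

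For (ii), the case $E\equiv0$ is a constant rule, so let $E>0$. The function $h(s)=q(r^{-1}\ln((1-s)/s))$ is continuous and nondecreasing on $[0,1]$, and $v_n^B(k)=h(k/n)$. By Bernstein's approximation theorem,
\[
\varepsilon_n=\sup_{s\in[0,1]}\bigl|\Ex\,h(\mathrm{Bin}(n,s)/n)-h(s)\bigr|\longrightarrow0 .
\]
Thus, if players use uniform vectors with totals $x$ and $y$, not both zero, $B$'s expected prize is within $\varepsilon_n$ of $q(\ln(x/y))$.

Suppose first that it equals $q(\ln(x/y))$. The marginal prizes of $A$ and $B$ are then $E(\ln(x/y))/x$ and $E(\ln(x/y))/y$. By \eqref{eq:lip}, each is nonincreasing in the player's own effort. They equal marginal costs at $x=E(a)/c_A$ and $y=E(a)/c_B$, so these totals are mutual best responses.

By Lemma~\ref{lem:basic}(ii), the same totals form a $2\varepsilon_n$-equilibrium of the actual contest. Lemma~\ref{lem:compare} shows that its profile $(q_n,E_n)$ satisfies $(\sqrt{E_n}-\sqrt E)^2\le2\varepsilon_n$ and $|q_n-q|\le3\varepsilon_n$ at every $a$. This completes the proof.

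\section{Optimal prize design}

Until Section~\ref{sec:prior}, the organizer knows the costs and $c\ge1$. By \eqref{eq:TE}, she maximizes expenditure. Define
\[
\bar E(c)=\frac{c}{4c-2},\qquad
E_b(a)=\bar E(e^b)\,e^{-\left||a|-b\right|}\quad(b\ge0).
\]
Each $E_b$ is a symmetric admissible profile with $\int_0^\infty E_b=1/2$. The profile $E_0$ is that of a single all-pay auction, in which each player spends $1/(2c)$ \citep{BKV}.

\begin{proposition}[Ceilings]\label{prop:ceiling}
In every equilibrium of a scale-free contest, $E\le1/2$. If the contest is neutral, $E\le\bar E(c)$. An identity-independent rule that attains $\bar E(c)$ at the ratio $c$ has the profile $E_{\ln c}$.
\end{proposition}

Payoffs are nonnegative, so $E\le q$ and $E\le1-q$. In a neutral contest, $A$ can use an independent copy of $B$'s strategy and obtain half the prize at cost $E/c$. Hence
\[
1-2E\ge1-q-E\ge\tfrac12-E/c,
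\]
which gives $E\le\bar E(c)$. If a rule attains this bound, \eqref{eq:lip} puts its profile above $E_{\ln c}$ on $[0,\infty)$. Its integral there is at most $1/2$, so the two profiles coincide.

\subsection{Identity-independent prize design}

Let $\bar p_A=c^r/(1+c^r)$ and $\bar p_B=1-\bar p_A$ be the battle-winning probabilities when efforts are inversely proportional to costs. Put
\[
(p_1,p_2,p_3)=(\bar p_B,\tfrac12,\bar p_A),\qquad
m_i(s)=\frac{s-p_i}{rp_i(1-p_i)} .
\]
Write $\clip{u}=\min\{1,\max\{0,u\}\}$, and let $\med$ denote the median.

\begin{definition}
A \textbf{two-ramp rule} with positive coefficients $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ pays either player $h_\zeta(k/n)$ for $k$ victories. Here $h_\zeta=\clip{\med\{\ell_1,\ell_2,\ell_3\}}$, with
\[
\ell_1=\zeta_1+\zeta_2m_1,\qquad
\ell_2=\tfrac12+\zeta_3m_2,\qquad
\ell_3=1-\zeta_1+\zeta_2m_3 .
\]
\end{definition}

The function $h_\zeta$ is nondecreasing. Since $\ell_i(s)+\ell_{4-i}(1-s)=1$, it also satisfies $h_\zeta(s)+h_\zeta(1-s)=1$. It therefore defines an identity-independent rule.

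\begin{theorem}\label{thm:NI}
Fix $c>1$ and $\bar r>0$ with $\bar r<1+c^{-\bar r}$. There is an $N$, depending only on $c$ and $\bar r$, such that the following holds whenever $r\le\bar r$ and $nr^2\ge N$. Some two-ramp rule has a unique equilibrium, in which player $i$ exerts $\bar E(c)/(nc_i)$ in every battle. This rule maximizes total effort among all identity-independent rules, and among all neutral scale-free contests and their equilibria. The maximum is
\[
\mathbf{TE}^*_{\mathrm{NI}}=\frac{c+1}{(4c-2)\,c_A}.
\]
The rule's coefficients are within $O((nr^2)^{-1/2})$ of $\zeta^*=(\bar E(c),\bar E(c),\bar E(c)/c)$.
\end{theorem}

The choice $\bar r=1$ is allowed for every $c$. Appendix~\ref{app:exact} gives the proof, which checks all deviations, including uneven ones.

Each piece of the rule has a purpose. The ramps provide marginal incentives where the players expect to finish. The flat bottom leaves $B$ just willing to participate. The middle segment leaves $A$ just unwilling to drop to $B$'s effort and settle for half the prize. These are the two constraints behind Proposition~\ref{prop:ceiling}, and both bind.

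\paragraph{Implication.}
In the low-power region of \citet{FKL}, only the marginal prize matters, and the optimal rule concentrates it in two jumps. With many battles, marginal incentives are abundant, and the problem is to keep both players from giving up. The rule of Theorem~\ref{thm:NI} does so by paying for each additional victory over a wide range of scores.

\subsection{Identity-dependent prize design}

A \textbf{one-ramp rule} pays $B$ the share $\clip{\ell_1(k/n)}$ for $k$ victories and pays $A$ the remainder.

\begin{theorem}\label{thm:ID}
(i) Fix $c\ge1$ and $\bar r>0$ with $\bar r<1+c^{-\bar r}$. There is an $N$ such that, whenever $r\le\bar r$ and $nr^2\ge N$, some one-ramp rule has a unique equilibrium, in which player $i$ exerts $1/(2nc_i)$ in every battle. It is optimal among all scale-free contests, with
\[
\mathbf{TE}^*_{\mathrm{ID}}=\tfrac12(c_A^{-1}+c_B^{-1}).
\]
If $c=1$, the rule can be chosen identity-independent.

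(ii) For every $r\in(0,\infty]$ and $c\ge1$, there are rules whose total effort converges to $\mathbf{TE}^*_{\mathrm{ID}}$ as $n\to\infty$. If $c=1$, they can be chosen identity-independent.
\end{theorem}

The ramp in part (i) is centered near $B$'s expected score and pays each player half the prize in expectation. Both are then indifferent to withdrawing. Appendices~\ref{app:exact} and~\ref{app:allr} give the proofs.

\subsection{The cost of neutrality and the role of discriminatory power}

Under the conditions of Theorems~\ref{thm:NI} and~\ref{thm:ID}(i), the proportional loss from identity independence is
\[
1-\frac{\mathbf{TE}^*_{\mathrm{NI}}}{\mathbf{TE}^*_{\mathrm{ID}}}=\frac{c-1}{2c-1}.
\]
It does not depend on $n$ or $r$, and it rises strictly from $0$ to $1/2$ with $c$. \citet{FKL} find that neutrality is free for $c\le e^2$ when $n$ is odd and $r\le1/n$. With many battles, any asymmetry makes it costly. Moreover, an organizer who can also choose $n$ and $r$ gains nothing from any $r>1$.

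\begin{example}
Let $r=1$, $c_A=1$, and $c_B=2$. As $n$ grows, the optimal two-ramp schedule approaches the broken line through
\[
(0,0),\quad(\tfrac19,0),\quad(\tfrac25,\tfrac{13}{30}),\quad(\tfrac35,\tfrac{17}{30}),\quad(\tfrac89,1),\quad(1,1).
\]
Total effort is exactly $1/2$ for all large $n$. It is $1/3$ under proportional prizes, $3/8$ in an all-pay auction, and $3/4$ under the optimal identity-dependent rule.
\end{example}

\paragraph{Scope of the conditions.}
The inequality $r<1+c^{-r}$ is equivalent to $r\bar p_A<1$. Its weak form is the condition for a pure equilibrium in a single battle \citep{Nti99}. It is also necessary for a pure equilibrium under any nonconstant identity-independent rule. By Lemma~1 of \citet{FKL}, $B$ spends $r\bar p_A\bar p_B\mathcal V$ per battle in such an equilibrium, where $\mathcal V>0$ is the expected prize for one more victory. Abandoning one battle saves this amount and forfeits only $\bar p_B\mathcal V$.

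\begin{proposition}\label{prop:scope}
Let $c\ge1$.

(i) If $r\le1$, every rule has $E\le\frac r2\sqrt{nc^{-r}}$.

(ii) For every $r\in(0,\infty]$, there are identity-independent rules with
\[
\liminf_{n\to\infty}E_n\ge\max\Bigl\{\frac14,\frac1{2c}\Bigr\}\ge\frac34\,\bar E(c).
\]
\end{proposition}

Both ceilings exceed $1/4$, so for $r\le1$ attaining either requires $nr^2\ge c^r/4$. The order $1/r^2$ for the number of battles in Theorems~\ref{thm:NI} and~\ref{thm:ID} is therefore sharp. The guarantee in part (ii) approaches the ceiling as $c\to1$ and as $c\to\infty$. Appendix~\ref{app:allr} proves the proposition.

\subsection{Unknown asymmetry}\label{sec:prior}

Now let the players know both costs while the organizer has only a belief about them, with $\Ex[c_A^{-1}+c_B^{-1}]<\infty$. Weight this belief by $c_A^{-1}+c_B^{-1}$, and suppose the resulting measure of $|a|$ has a density $w$. By \eqref{eq:TE}, a neutral contest yields expected total effort $\int_0^\infty wE$. Let $M$ be the supremum of this integral over symmetric admissible profiles. By Theorem~\ref{thm:char}, $M$ bounds every neutral scale-free contest that has a profile. For each $r\le1$, it is also the supremum over $n$ and identity-independent rules.

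\begin{theorem}\label{thm:prior}
(i) If $w$ is quasiconcave, some $E_b$ attains $M$. The identity-independent rule of Theorem~\ref{thm:NI} or~\ref{thm:ID}(i) for $c=e^b$ is then exactly optimal, under that theorem's conditions on $n$ and $r$.

(ii) The all-pay profile $E_0$ attains $M$ if and only if
\begin{equation}\label{eq:allpay}
\int_t^\infty w(a)e^{-a}\,da\le e^{-t}\int_0^\infty w(a)e^{-a}\,da\qquad\text{for all }t\ge0 .
\end{equation}
In that case, identity-independent rules approach $M$ for every $r\in(0,\infty]$.

(iii) Suppose the organizer knows only that $c\in[1,\bar c]$, and let $r\le1$. The supremum of the fractions of $\mathbf{TE}^*_{\mathrm{NI}}$ that a single identity-independent rule guarantees at all these ratios, with $n$ unrestricted, is
\[
\rho(\bar c)=\frac{2}{\ln(2\bar c-1)+2\bar c/(2\bar c-1)} .
\]
No neutral scale-free contest with an equilibrium at every ratio guarantees more.
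\end{theorem}

Condition \eqref{eq:allpay} holds when $w$ is nonincreasing. The all-pay auction is thus the right benchmark when close matches are the most likely ones. Ignorance is only logarithmically costly: $\rho(2)\approx0.82$ and $\rho(10)\approx0.50$. Appendix~\ref{app:prior} gives the proof.

\section{Concluding remarks}

With many battles and $r\le1$, dividing a prize by victories can approximate the profile of any scale-free contest. Prize design then reduces to choosing a subprobability density with a $1$-Lipschitz logarithm. For known costs the solution is attained exactly by a piecewise linear rule, throughout the range $r<1+c^{-r}$.

Above that range, nonconstant neutral rules have no pure equilibrium, and we do not know whether they can approach $\bar E(c)$. Three or more players would need a different method, since Lemma~\ref{lem:compare} uses the fact that one player's prize determines the other's.

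\appendix

\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

\textit{Part (i).} A vector costing more than one is strictly worse than zero effort. We may therefore restrict strategies to $[0,L]^n$ with $L>1/\min\{c_A,c_B\}$.

We use the following result, which combines Theorem~1 of \citet{MP} with Proposition~5.1 and Corollary~5.2 of \citet{Reny}. A game with compact metric strategy sets and bounded Borel payoffs has a mixed equilibrium if the sum of payoffs is upper semicontinuous and the game is uniformly payoff secure. The latter means that for each player, action $x$, and $\varepsilon>0$, there is an action $x'$ with this property: every opposing action $y$ has a neighborhood against which $x'$ earns at least the payoff at $(x,y)$ minus $\varepsilon$.

Here the sum of payoffs is continuous. If $x$ costs more than one, take $x'=0$. Otherwise add a small $\delta>0$ to each component. For $r<\infty$, this weakly raises the expected prize and makes it continuous in $y$. For $r=\infty$, against any vector within $\delta/2$ of $y$ in each component, $x'$ wins every battle in which $x_j\ge y_j$. The same argument applies to uniform vectors.

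\textit{Part (ii).} Against a positive uniform effort, the battle-winning probability $\varphi$ is a function of own effort for which $\ln\varphi$ and $-\ln(1-\varphi)$ are concave. Averaging two efforts therefore weakly raises the chance of winning both battles and weakly lowers the chance of losing both. This shifts the number of victories upward in first-order stochastic dominance. Repeatedly averaging a largest and a smallest component converges to the uniform vector, and the payoff is continuous. Against zero effort, a positive uniform vector wins every battle.\hfill$\blacksquare$

\section{Proofs for Section 4}

\subsection{Proof of Theorems~\ref{thm:NI} and~\ref{thm:ID}(i)}\label{app:exact}

Optimality follows from Proposition~\ref{prop:ceiling} once the equilibrium is established. Steps 1--7 treat Theorem~\ref{thm:NI}.

Put $E=\bar E(c)$, so that $E\in(1/4,1/2)$ and $E(2-1/c)=1/2$. Put $\lambda=nr^2$. The positive constants $C,\gamma,\delta,\eta$ depend only on $c$ and $\bar r$, and $C$ may change from line to line. All claims are for sufficiently large $\lambda$. Since $r<2$, we have $nr\ge\lambda/2$. With $\theta=\bar rc^{\bar r}/(1+c^{\bar r})<1$, we also have
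\[
r(1-p_i)\le\theta,\qquad \frac{c^2}{(1+c^2)^2}\le p_i(1-p_i)\le\frac14 .
\]
Let $\ell_i^*$ denote the lines at $\zeta^*$. Then $\ell_i^*=\ell_i^*(p_i)+\kappa_im_i$ with $(\kappa_1,\kappa_2,\kappa_3)=(E,E/c,E)$.

\paragraph{Step 1. A tangent inequality.}
Consider a player whose uniform effort wins each battle with probability $p_i$. If he multiplies his effort in battle $j$ by $z_j\ge0$, he wins it with probability
\[
s_j=\frac{p_iz_j^r}{1-p_i+p_iz_j^r}.
\]
Let $\bar z$ and $\bar s$ be averages over battles, and define
\[
\mu_i=\frac1n\sum_j|m_i(s_j)|,\qquad
T_i=\ell_i^*(p_i)+\kappa_i(\bar z-1).
\]
Put $J(m)=(\max\{0,1+\theta m\})^{1/\theta}$ and $\psi(t)=t^2/(1+t)$. We claim that
\begin{equation}\label{eq:tangent}
\bar z\ge J(m_i(\bar s)),\qquad
\ell_i^*(\bar s)\le T_i-\kappa_i\gamma\,\psi(\mu_i).
\end{equation}

Fix $j$, and write $p=p_i$ and $m=m_i(s_j)$. Then $z_j^r=(1+r(1-p)m)/(1-rpm)$. If $1+\theta m>0$, concavity of the logarithm and $r(1-p)\le\theta$ give
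\[
\frac{\ln(1+r(1-p)m)}r\ge(1-p)\frac{\ln(1+\theta m)}\theta,\qquad
-\frac{\ln(1-rpm)}r\ge pm\ge p\,\frac{\ln(1+\theta m)}\theta .
\]
Adding gives $z_j\ge J(m)$, which is trivial if $1+\theta m\le0$.

The ratio $(J(m)-1-m)/\psi(|m|)$ is continuous and positive for $m\ne0$. Its limits at $-\infty$, $0$, and $+\infty$ are $1$, $(1-\theta)/2$, and $+\infty$. It is therefore bounded below by some $\gamma>0$. Averaging over $j$ and using convexity of $J$ and $\psi$ proves \eqref{eq:tangent}.

\paragraph{Step 2. The shape of the rule.}
Apply \eqref{eq:tangent} with $i=3$ and all $z_j=1/c$, so that $\bar s=T_3=1/2$. Apply it again with $i=2$ and all $z_j=c$, so that $\bar s=p_3$ and $T_2=1-E$. In both cases
\[
\mu_i\ge\frac{4(p_3-1/2)}r=\frac2r\tanh\Bigl(\frac{r\ln c}2\Bigr)\ge\tanh(\ln c)>0 .
\]
Hence $\ell_2^*(p_2)-\ell_3^*(p_2)$ and $\ell_3^*(p_3)-\ell_2^*(p_3)$ are bounded below by a positive constant. By reflection, so are $\ell_1^*(p_2)-\ell_2^*(p_2)$ and $\ell_2^*(p_1)-\ell_1^*(p_1)$. The lines $\ell_1^*$ and $\ell_3^*$ are parallel, with $\ell_1^*$ above. Thus $\ell_i^*$ is the median line at $p_i$, by a margin independent of $r$, and its value there lies in $[1/4,3/4]$.

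All slopes are at most $C/r$, and $|m_i(p_l)|\le C$ for all $i,l$. So there is $\delta\in(0,1)$ such that, whenever $\|\zeta-\zeta^*\|_\infty\le\delta$, the coefficients are bounded away from zero and
\begin{equation}\label{eq:local}
h_\zeta(s)=\ell_i(s)\quad\text{if }|s-p_i|\le\delta r,
\end{equation}
\begin{equation}\label{eq:upper}
h_\zeta\le\max\{0,\ell_1\},\qquad h_\zeta\le\max\{0,\ell_2,\ell_3\}.
\end{equation}
The function $h_\zeta$ is piecewise linear with at most nine kinks and slopes in $[0,C/r]$. Also
\begin{equation}\label{eq:perturb}
\sup_s|h_\zeta(s)-h_{\zeta^*}(s)|\le C\|\zeta-\zeta^*\|_\infty .
\end{equation}
Indeed, truncation to $[0,1]$ commutes with the median, and $\ell_i$ lies in $[0,1]$ only where $|m_i|\le C$.

\paragraph{Step 3. Choosing the coefficients.}
Let $v(k)=h_\zeta(k/n)$. Let $\Phi(s_1,\ldots,s_n)=\Ex v(K)$, where $K$ counts successes in independent trials with probabilities $s_j$. Since $K/n$ has standard deviation at most $1/(2\sqrt n)$,
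\begin{equation}\label{eq:conc}
|\Phi(s_1,\ldots,s_n)-h_\zeta(\bar s)|\le C\lambda^{-1/2}.
\end{equation}
Put $P_\zeta(s)=\Phi(s,\ldots,s)$ and
\[
\Psi(\zeta)=\Bigl(P_\zeta(p_1),\ rp_1(1-p_1)P_\zeta'(p_1),\ \frac r4P_\zeta'(p_2)\Bigr).
\]
We have $P_\zeta'(p_i)=\Ex[n\Delta v(K')]$, where $\Delta v(k)=v(k+1)-v(k)$ and $K'\sim\mathrm{Bin}(n-1,p_i)$. The integrand is at most $C/r$. By \eqref{eq:local} and Chebyshev's inequality, it equals the slope of $\ell_i$ except with probability $C/\lambda$. Together with \eqref{eq:conc}, this gives $\|\Psi(\zeta)-\zeta\|_\infty\le C\lambda^{-1/2}$.

The continuous map $\zeta\mapsto\zeta^*+\zeta-\Psi(\zeta)$ therefore sends the cube $\|\zeta-\zeta^*\|_\infty\le\delta$ into itself. Brouwer's theorem gives a $\zeta$ with
\[
\Psi(\zeta)=\zeta^*,\qquad\|\zeta-\zeta^*\|_\infty\le C\lambda^{-1/2}.
\]
Fix this $\zeta$. Since $P_\zeta(s)+P_\zeta(1-s)=1$, the functions $P_\zeta$ and $\ell_i^*$ have the same value and the same derivative at $p_i$, for $i=1,2,3$. By \eqref{eq:perturb} and \eqref{eq:conc},
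\begin{equation}\label{eq:far}
\Phi(s_1,\ldots,s_n)\le h_{\zeta^*}(\bar s)+C\lambda^{-1/2}.
\end{equation}

\paragraph{Step 4. Small deviations.}
We show that
\begin{equation}\label{eq:near}
\Phi=T_i\ \text{ if }\mu_i=0,\qquad \Phi<T_i\ \text{ if }0<\mu_i\le\delta .
\end{equation}
The function $\Phi$ is symmetric and affine in each argument. By Step 3, its first-order Taylor polynomial at $(p_i,\ldots,p_i)$ is $\ell_i^*(\bar s)$. For $j\ne l$, we have $\partial_j\partial_l\Phi=\Ex\,\Delta^2v(K_{jl})$, where $K_{jl}$ counts successes outside $\{j,l\}$.

Let $\mu_i\le\delta$. Then $\sum_j|s_j-p_i|\le nr\mu_i/4\le\delta nr/4$. Along the segment from $(p_i,\ldots,p_i)$ to $(s_1,\ldots,s_n)$, the mean of $K_{jl}$ is within $\delta nr/4+2$ of $np_i$. By \eqref{eq:local}, $\Delta^2v(k)=0$ unless $|k-np_i|>\delta nr-2$. Any such $k$ is at a distance $d\ge\delta nr/2$ from the mean.

A sum of independent Bernoulli variables is unimodal, with every mode within one of its mean \citep{Darroch}. So at least $d/2$ integers at distance $d/2$ or more from the mean are at least as likely as $k$. Chebyshev's inequality gives
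\[
\Pr(K_{jl}=k)\le\frac{2n}{d^3}\le\frac{C}{\lambda nr}.
\]
The bounds on the kinks and slopes of $h_\zeta$ give $\sum_k|\Delta^2v(k)|\le C/(nr)$. Hence $|\partial_j\partial_l\Phi|\le C/(\lambda n^2r^2)$ along the segment. By Taylor's theorem,
\[
|\Phi-\ell_i^*(\bar s)|\le C\mu_i^2/\lambda .
\]
Since $\psi(\mu_i)\ge\mu_i^2/2$, this and \eqref{eq:tangent} prove \eqref{eq:near}.

\paragraph{Step 5. Player $A$'s best responses.}
Put $x^*=E/(nc_A)$ and $y^*=E/(nc_B)$. Let $B$ exert $y^*$ in every battle, and let $A$ choose any vector $x$. Apply Step 1 with $i=2$ and $z_j=x_j/y^*$, and with $i=3$ and $z_j=x_j/x^*$. Both describe the same probabilities $s_j$, and
\[
T_2=T_3=1-2E+c_A|x| .
\]
If $\mu_2\le\delta$ or $\mu_3\le\delta$, then \eqref{eq:near} bounds $A$'s payoff by $1-2E$, with equality exactly at the uniform efforts $y^*$ and $x^*$. Otherwise \eqref{eq:far}, \eqref{eq:upper}, and \eqref{eq:tangent} bound it by
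\[
\max\{0,\ 1-2E-(E/c)\gamma\psi(\delta)\}+C\lambda^{-1/2}<1-2E .
\]
So $A$'s best responses are exactly the uniform efforts $x^*$ and $y^*$.

\paragraph{Step 6. Player $B$'s best responses.}
Let $A$ exert $x^*$ in every battle. Apply Step 1 with $i=1$ and $z_j=y_j/y^*$. Then $T_1=E\bar z$ is $B$'s cost. If $\mu_1\le\delta$, his payoff is at most zero by \eqref{eq:near}, with equality only at uniform $y^*$.

Choose $\eta>0$ with $1+2\eta<1/\theta$, and put $z_*=J(-1-2\eta)>0$. If $\mu_1>\delta$ and $\bar z\ge z_*$, then \eqref{eq:far}, \eqref{eq:upper}, and \eqref{eq:tangent} bound his payoff by
\begin{equation}\label{eq:Bfar}
-E\min\{z_*,\gamma\psi(\delta)\}+C\lambda^{-1/2}<0 .
\end{equation}

It remains to consider $\bar z\le z_*$. Here \eqref{eq:tangent} gives $m_1(\bar s)\le-1-2\eta$, and so $\mu_1>\delta$. By \eqref{eq:upper}, $v(k)>0$ requires $m_1(k/n)>-\zeta_1/\zeta_2\ge-1-\eta$. It therefore requires
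\[
k-\Ex K\ge\eta\,nrp_1(1-p_1).
\]
In particular, zero effort earns exactly zero. Scaling $B$'s vector by $\tau$ multiplies his odds in every battle by $\tau^r$. As long as the scaled vector has mean multiplier at most $z_*$,
\[
\frac{d\Phi}{d\ln\tau}=r\,\Ex[v(K)(K-\Ex K)]\ge\eta\,p_1(1-p_1)\lambda\,\Phi\ge\Phi .
\]
Thus $\Phi/\bar z$ is nondecreasing along each ray until $\bar z=z_*$, where it is less than $E$ by \eqref{eq:Bfar}. Every vector with $0<\bar z\le z_*$ therefore earns a negative payoff. So $B$'s best responses are exactly zero and uniform $y^*$.

\paragraph{Step 7. Uniqueness.}
By Steps 5 and 6, the uniform efforts $(x^*,y^*)$ form an equilibrium. Adding the opponent's cost to each payoff leaves best responses unchanged and makes the game constant-sum, so equilibrium strategies are interchangeable \citep{KP}. In any equilibrium, $A$ therefore mixes over the uniform efforts $x^*$ and $y^*$, and $B$ over $y^*$ and zero. Both expenditures equal $E$ by Lemma~\ref{lem:compare}. Each player's second option costs less than $E$, so it has probability zero. This proves Theorem~\ref{thm:NI}.

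\paragraph{Step 8. One ramp.}
For Theorem~\ref{thm:ID}(i), set $E=1/2$ and $\zeta^*=(1/2,1/2)$. The schedules of $B$ and $A$ are $\clip{\ell_1}$ and $\clip{\ell_3}$. Each coincides with its line near the player's own winning probability, lies below the positive part of that line, and satisfies \eqref{eq:perturb}. Step 3, applied to the first two coordinates of $\Psi$, matches the value and derivative for $B$, and budget balance matches them for $A$. If $c=1$, fix $\zeta_1=1/2$ and adjust only $\zeta_2$. The rule is then identity-independent and the value matches by symmetry.

Now $T_1=T_3=\bar z/2$ is the deviator's cost. Steps 1, 4, and 6 apply to $B$ with $i=1$ and to $A$ with $i=3$. Each player's best responses are zero and the uniform effort $1/(2nc_i)$. Step 7 gives uniqueness.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:ID}(ii) and Proposition~\ref{prop:scope}}\label{app:allr}

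\paragraph{A construction for every $r$.}
As in Colonel Blotto and Lotto games \citep{Roberson}, we build strategies from a single battle. Take an equilibrium of one winner-take-all battle at the given costs, with winning probabilities $\pi_A,\pi_B$ and expenditure $\chi$. We have $\chi>0$, since mutual zero effort is not an equilibrium. Also $\pi_i\ge\chi$, and $\pi_B\le1/2$ by Theorem~\ref{thm:char}(i). In this equilibrium, any effort $t$ of player $i$ wins with probability at most $\pi_i-\chi+c_it$.

Let $E>0$. Let $h^A,h^B:[0,1]\to[0,1]$ be nondecreasing and Lipschitz, with $h^A(s)+h^B(1-s)=1$, and suppose that
\begin{equation}\label{eq:support}
h^i(s)\le h^i(\pi_i)+\frac E\chi(s-\pi_i)\qquad\text{for all }s\in[\pi_i-\chi,1],\ i=A,B .
\end{equation}
We claim that expenditure under the rules $v^i(k)=h^i(k/n)$ converges to $E$.

Let each player draw his $n$ efforts independently from his single-battle strategy and multiply them by $E/(n\chi)$. His expenditure is $E$, and he wins each battle independently with probability $\pi_i$. A pure deviation costing $zE$ also has independent outcomes, with average winning probability at most $\pi_i+\chi(z-1)$. By monotonicity and \eqref{eq:support}, its expected prize is at most $h^i(\pi_i)+E(z-1)+O(n^{-1/2})$, uniformly over deviations. The profile is thus an $O(n^{-1/2})$-equilibrium, and Lemma~\ref{lem:compare} proves the claim.

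\paragraph{Theorem~\ref{thm:ID}(ii).}
The schedules $h^i(s)=\clip{\frac12+\frac{s-\pi_i}{2\chi}}$ satisfy \eqref{eq:support} with $E=1/2$. If $c=1$, then $\pi_A=\pi_B$ and the schedules coincide.

\paragraph{Proposition~\ref{prop:scope}(ii).}
The rules just constructed for equal costs have $E_n(0)\to1/2$. By \eqref{eq:lip}, they have $\liminf E_n(\ln c)\ge1/(2c)$. To obtain $E=1/4$, give both players the schedule
\[
h(s)=\begin{cases}
\clip{\frac12+\frac{s-1/2}{4\chi}},&\pi_B+\chi>\frac12,\\[6pt]
\clip{\med\Bigl\{\frac14+\frac{s-\pi_B}{4\chi},\ \frac12,\ \frac34+\frac{s-\pi_A}{4\chi}\Bigr\}},&\pi_B+\chi\le\frac12 .
\end{cases}
\]
In the first case, the line lies in $[0,1]$ at each $\pi_i$ and is nonnegative for $s\ge\pi_B-\chi$. In the second, the first line lies above the third, so $h(\pi_B)=1/4$ and $h(\pi_A)=3/4$. Moreover, $h$ is below the first line for $s\ge\pi_B-\chi$ and below the third for $s\ge\pi_A-\chi$. In both cases \eqref{eq:support} holds with $E=1/4$.

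Finally, the ratio of $\max\{1/4,1/(2c)\}$ to $\bar E(c)$ is $(2c-1)/c^2$ for $c\le2$ and $1-1/(2c)$ for $c\ge2$. Each is at least $3/4$ on its range.

\paragraph{Proposition~\ref{prop:scope}(i).}
By Lemma~\ref{lem:basic}, the full game has an equilibrium in uniform vectors. Let $X$ and $Y$ now denote its total efforts, and assume $E>0$. Almost every positive realization $x$ of $X$ satisfies the first-order condition
\[
c_Ax=r\,\Ex\bigl[\Cov(v^A(K),K\mid Y)\bigr],
\]
where $K\sim\mathrm{Bin}(n,p)$ and $p=x^r/(x^r+Y^r)$. Differentiation under the expectation is justified because the covariance is bounded. By the Cauchy--Schwarz inequality, the covariance is at most $\frac12\sqrt{np(1-p)}\le\frac12\sqrt n\,(Y/x)^{r/2}$. Jensen's inequality and $c_A\Ex Y=E/c$ give
\[
(c_Ax)^{1+r/2}\le\frac r2\sqrt n\,(E/c)^{r/2}.
\]
Some such realization has $c_Ax\ge E$, which proves the bound.\hfill$\blacksquare$

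\subsection{Proof of Theorem~\ref{thm:prior}}\label{app:prior}

Integrals are over $[0,\infty)$ unless stated otherwise. Admissible functions $E$ are bounded by $1/2$ and are $1/2$-Lipschitz. By the Arzel\`a--Ascoli theorem, Fatou's lemma, and dominated convergence, some $E^*$ attains $M>0$. It is positive and has $\int E^*=1/2$.

\textit{Part (i).} We have $\int(w-2M)E^*=0$. The set $\{w>2M\}$ is nonempty, since otherwise $w=2M$ almost everywhere and $w$ would not be integrable. By quasiconcavity and integrability, it is a bounded interval. Let its endpoints be $a_1\le a_2$, and put
\[
g(a)=\min\{E^*(a_1)e^{a-a_1},\ E^*(a_2)e^{a_2-a}\}.
\]
By \eqref{eq:lip}, the two exponentials cross at some $b\in[a_1,a_2]$. Also $g\ge E^*$ on $[a_1,a_2]$ and $g\le E^*$ elsewhere. Hence $\int(w-2M)g\ge0$. Since $g$ is a positive multiple of $E_b$, we obtain $\int wE_b\ge M$. By Proposition~\ref{prop:ceiling}, the rule built for $c=e^b$ has exactly this profile.

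\textit{Part (ii).} Put $W=\int we^{-a}$ and $D(t)=\int_t^\infty(w(a)-W)e^{-a}\,da$. Then $D(0)=0$, $\int wE_0=W/2$, and \eqref{eq:allpay} says that $D\le0$. For admissible $E$, the function $H(a)=e^aE(a)$ is nondecreasing. Fubini's theorem gives
\[
\int(w-W)E=\int D\,dH .
\]
If $D\le0$, then $\int wE\le W\int E\le W/2$, so $E_0$ is optimal.

Otherwise $D>0$ on some bounded interval. Choose $E$ constant on that interval and with logarithmic derivative $-1$ elsewhere, scaled so that $\int E=1/2$. Then $H$ increases only on the interval, and $\int wE>W/2$.

For the last claim, Theorem~\ref{thm:ID}(ii) gives identity-independent rules with $E_n(0)\to1/2$ for every $r$. By \eqref{eq:lip}, $\int wE_n\ge E_n(0)W\to W/2$.

\textit{Part (iii).} Suppose that $E(a)\ge\rho\bar E(e^a)$ on $[0,\ln\bar c]$. Using \eqref{eq:lip} beyond $\ln\bar c$,
\[
\frac12\ge\int E\ge\rho\left(\int_0^{\ln\bar c}\bar E(e^a)\,da+\bar E(\bar c)\right)
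=\rho\left(\frac{\ln(2\bar c-1)}4+\frac{\bar c}{4\bar c-2}\right).
\]
Thus $\rho\le\rho(\bar c)$. Conversely, $\ln\bar E(e^a)$ has derivative $-1/(2e^a-1)\in[-1,0)$. So the function equal to $\rho(\bar c)\bar E(e^a)$ up to $\ln\bar c$, and proportional to $e^{-a}$ afterward, defines a symmetric admissible profile. Theorem~\ref{thm:char}(ii) approximates it uniformly.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem[Alcalde and Dahm(2010)]{AD}
Alcalde, J., and M. Dahm (2010). Rent seeking and rent dissipation: A neutrality result. \emph{Journal of Public Economics} 94, 1--7.

\bibitem[Baye et al.(1996)]{BKV}
Baye, M., D. Kovenock, and C. de Vries (1996). The all-pay auction with complete information. \emph{Economic Theory} 8, 291--305.

\bibitem[Darroch(1964)]{Darroch}
Darroch, J. (1964). On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics} 35, 1317--1321.

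\bibitem[Ewerhart(2017)]{Ewerhart}
Ewerhart, C. (2017). Revenue ranking of optimally biased contests: The case of two players. \emph{Economics Letters} 157, 167--170.

\bibitem[Fan et al.(2026)]{FKL}
Fan, S., Z. Kuang, and J. Lu (2026). Generalized multidimensional contests with asymmetric players: Equilibrium and optimal prize design. arXiv:2602.21564.

\bibitem[Franke et al.(2014)]{FKLS}
Franke, J., C. Kanzow, W. Leininger, and A. Schwartz (2014). Lottery versus all-pay auction contests: A revenue dominance theorem. \emph{Games and Economic Behavior} 83, 116--126.

\bibitem[Klumpp and Polborn(2006)]{KP}
Klumpp, T., and M. Polborn (2006). Primaries and the New Hampshire effect. \emph{Journal of Public Economics} 90, 1073--1114.

\bibitem[Kuang and Lu(2026)]{KL}
Kuang, Z., and J. Lu (2026). Equilibrium architecture in multi-battle contests with count-dependent prizes. arXiv:2609.02031.

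\bibitem[Malueg and Yates(2005)]{MY}
Malueg, D., and A. Yates (2005). Equilibria and comparative statics in two-player contests. \emph{European Journal of Political Economy} 21, 738--752.

\bibitem[Monteiro and Page(2007)]{MP}
Monteiro, P., and F. Page (2007). Uniform payoff security and Nash equilibrium in compact games. \emph{Journal of Economic Theory} 134, 566--575.

\bibitem[Nti(1999)]{Nti99}
Nti, K. (1999). Rent-seeking with asymmetric valuations. \emph{Public Choice} 98, 415--430.

\bibitem[Nti(2004)]{Nti04}
Nti, K. (2004). Maximum efforts in contests with asymmetric valuations. \emph{European Journal of Political Economy} 20, 1059--1066.

\bibitem[Reny(1999)]{Reny}
Reny, P. (1999). On the existence of pure and mixed strategy Nash equilibria in discontinuous games. \emph{Econometrica} 67, 1029--1056.

\bibitem[Roberson(2006)]{Roberson}
Roberson, B. (2006). The Colonel Blotto game. \emph{Economic Theory} 29, 1--24.

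\bibitem[Szentes and Rosenthal(2003)]{SR}
Szentes, B., and R. Rosenthal (2003). Beyond chopsticks: Symmetric equilibria in majority auction games. \emph{Games and Economic Behavior} 45, 278--295.

\bibitem[Thomas(n.d.)]{Thomas}
Thomas, M. W. (n.d.). Contest design with interim types. Working paper, \texttt{mwt.me/anocon}.

\bibitem[Wang(2010)]{Wang}
Wang, Z. (2010). The optimal accuracy level in asymmetric contests. \emph{B.E. Journal of Theoretical Economics} 10(1).

\end{thebibliography}
\end{document}
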